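\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SB}{\mathbf{SB}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BS}{\mathbf{B}_{+}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Augmented Base Locus via a Single Blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nef line bundle on a scheme projective over a Noetherian base, the augmented base locus equals the exceptional locus. We give a short proof, the same in every characteristic, which checks nefness on one blowup and uses neither Fujita vanishing nor Frobenius. Stigant's theorem in mixed characteristic is a special case. We also give a short proof of the companion theorem on stable base loci.
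\end{abstract}

\maketitle

\section{Introduction}

The augmented base locus $\BS(L)$ records where a line bundle $L$ fails to be ample. For nef line bundles on smooth projective varieties of characteristic $0$, Nakamaye \cite{Nakamaye} identified it with the exceptional locus $\EE(L)$, the union of the subvarieties on which $L$ is not big.

Cascini, M\textsuperscript{c}Kernan and Musta\c{t}\u{a} \cite{CMM} proved the same equality for projective schemes over an algebraically closed field of positive characteristic, and Birkar \cite{Birkar} proved it over any field. Stigant \cite[Theorem 4.5]{Stigant} showed that it holds on a scheme $X$ projective over an excellent base $S$ whenever it holds on $X_{\QQ}$. This gives the equality when $\dim S_{\QQ}=0$ or $L|_{X_{\QQ}}$ is semiample \cite[Theorem 1.1]{Stigant}. Ushiro \cite[Theorem 1.1]{Ushiro} later removed all of these hypotheses.

Each of these proofs extends sections from a closed subscheme, and so has to kill an obstruction in $H^{1}$. This is done by Kawamata--Viehweg vanishing in \cite{Nakamaye}, by Frobenius and Serre vanishing in \cite{CMM}, and by Fujita vanishing in \cite{Birkar,Stigant,Ushiro}. The last three proofs also need a section of $mL-A$, with $A$ ample, that is not nilpotent. Birkar and Ushiro find one by estimating the growth of higher cohomology. Stigant uses the hypothesis on $X_{\QQ}$ and the perfection techniques of Witaszek \cite{Witaszek}.

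We show that both steps can be omitted. We cut $X$ down by arbitrary non-zero sections of the bundles $mL-2A$ until there are none left. What remains is a subscheme of $\EE(L)$. If $\pi$ is its blowup, with exceptional divisor $F$, a degree computation on curves shows that $\pi^{*}(mL-2A)-F$ is nef for large $m$. Then $\pi^{*}(mL-A)-F$ is ample, and the result follows in Ushiro's generality.

\begin{theorem}[Theorem \ref{main1}]\label{intro1}
Let $X$ be projective over a Noetherian scheme $S$ and let $L$ be a nef line bundle on $X$. Then $\BS(L)=\EE(L)$.
\end{theorem}

This contains \cite[Theorems 1.1 and 4.5]{Stigant}. The inputs are Kodaira's lemma, the basic properties of blowups, and Kleiman's theorem that the sum of a nef and an ample line bundle is ample. The case of a field is not assumed, and reducible or non-reduced schemes need no separate treatment.

The same blowup leads to a short proof of \cite[Theorem 1.2]{Stigant}, again without excellence. For this second result we do use Fujita vanishing, but an explicit formula replaces the pushouts of \cite{Witaszek,Stigant}.

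\begin{theorem}[Corollary \ref{main2}]
In the setting of Theorem \ref{intro1}, if $L|_{X_{\QQ}}$ is semiample then $\SB(L)=\SB(L|_{\EE(L)})$.
\end{theorem}

Several ingredients are borrowed. Noetherian induction along zero schemes of sections of $mL-A$ goes back to Keel \cite{Keel} and is used in \cite{CMM,Birkar,Stigant,Ushiro}. Measuring the positivity of an ideal by nefness on its blowup is the point of view of Cutkosky, Ein and Lazarsfeld \cite{CEL}. Our degree computation is the usual argument that an extension of nef vector bundles is nef (cf.\ \cite[\S 6.2]{Lazarsfeld}), applied to an ideal sheaf. There is also an analytic parallel in the work of Collins and Tosatti \cite{CT}, who construct a K\"ahler current singular only along the null locus.

\section{Preliminaries}

Throughout, $f\colon X\to S$ is a projective morphism of Noetherian schemes, and positivity is always relative to $S$. We write line bundles additively, put $\mathcal{F}(L)=\mathcal{F}\otimes L$, and omit restrictions inside cohomology groups. A subscript $\QQ$ denotes base change along $\mathbb{Z}\to\QQ$. Inclusions and equalities involving the loci below are set-theoretic.

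A line bundle is nef if it has non-negative degree on every integral curve that is closed in a fibre over a closed point of $S$. Nefness is preserved by pullback along proper $S$-morphisms and by Noetherian base change \cite[Lemmas 2.17 and 2.18]{Keeler}.

\begin{definition}
The base locus $\BB(L)$ is the support of the cokernel of $f^{*}f_{*}L\to L$. For $S$ affine this is the common zero locus of $H^{0}(X,L)$. The stable and augmented base loci are
\[
\SB(L)=\bigcap_{m\geq 1}\BB(mL),\qquad \BS(L)=\bigcap_{m\geq 1}\SB(mL-A),
\]
where $A$ is any ample line bundle.
\end{definition}

\begin{definition}
Let $V\subseteq X$ be an integral closed subscheme and let $V_{\eta}$ be the generic fibre of $V\to f(V)$. We say $L$ is big on $V$ if
\[
\limsup_{m\to\infty}\, h^{0}(V_{\eta},mL)/m^{\dim V_{\eta}}>0.
\]
The exceptional locus $\EE(L)$ is the union of those $V$ on which $L$ is not big.
\end{definition}

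All of these loci are compatible with restriction to open subsets of $S$, so our theorems are local on the base. \emph{From now on we assume that $S=\Spec R$, and we fix an ample line bundle $A$ on $X$.} The proof of Theorem \ref{intro1} uses the following three classical results.

\begin{lemma}[Kodaira's lemma]\label{kodaira}
Let $V\subseteq X$ be an integral closed subscheme and $L$ a line bundle on $X$.
\begin{enumerate}
\item If $L$ is big on $V$ and $N$ is any line bundle, then $H^{0}(V,mL-N)\neq 0$ for some $m\geq 1$.
\item If $H^{0}(V,mL-kA)\neq 0$ for some $m,k\geq 1$, then $L$ is big on $V$.
\end{enumerate}
\end{lemma}

Over a field, see \cite[Lemma 4.2]{Birkar}. The general case is the same statement for $V_{\eta}$. Indeed, for a line bundle $M$, the module $H^{0}(V,M)$ is torsion-free over the coordinate ring of $f(V)$, and its localisation at the generic point is $H^{0}(V_{\eta},M)$.

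\begin{theorem}[{Kleiman \cite{Kleiman}; see \cite[Proposition 2.14]{Keeler}}]\label{kleiman}
On a scheme projective over $S$, the sum of a nef line bundle and an ample line bundle is ample.
\end{theorem}

\begin{lemma}\label{blowup}
Let $Z\subseteq X$ be any closed subscheme, with ideal $\I$. Let $\pi\colon Y\to X$ be the blowup of $Z$ and write $\I\cdot\OO_{Y}=\OO_{Y}(-F)$. Then:
\begin{enumerate}
\item $Y$ is projective over $S$, and $\pi$ induces an isomorphism $Y\setminus F\to X\setminus Z$;
\item for any line bundle $M$ on $X$, the bundle $\pi^{*}(M+cA)-F$ is ample for $c\gg 0$;
\item the natural map $\I^{k}\to\pi_{*}\OO_{Y}(-kF)$ is an isomorphism for $k\gg 0$.
\end{enumerate}
\end{lemma}

These are general properties of $Y=\operatorname{Proj}\bigoplus_{k}\I^{k}$ and $\OO_{Y}(1)=\OO_{Y}(-F)$, and they do not require $X$ to be reduced or irreducible. See \cite[II.7.13]{Hartshorne} and \cite[II, 4.6.13]{EGA} for (1) and (2). Part (3) is Serre's theorem that a finitely generated graded module is recovered in high degrees from its associated sheaf \cite[III, 2.3.1]{EGA}.

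\section{Augmented Base Loci}

This section contains the whole proof of Theorem \ref{intro1}. We first note that non-zero sections are easy to find if we allow them to be nilpotent.

\begin{lemma}\label{section}
Let $L$ be a line bundle on $X$ and $Z\subseteq X$ a closed subscheme. Suppose that $L$ is big on an irreducible component $V$ of $Z$, taken with its reduced structure. Then $H^{0}(Z,mL-2A)\neq 0$ for some $m\geq 1$.
\end{lemma}

\begin{proof}
Let $\J\subseteq\OO_{Z}$ be the annihilator of the ideal of $V$, so that $\J$ is a coherent $\OO_{V}$-module. Its stalk at the generic point $\xi$ of $V$ is the socle of the Artinian local ring $\OO_{Z,\xi}$, which is non-zero. As $A$ is ample, for some $n$ there is $u\in H^{0}(V,\J(nA))$ with $u_{\xi}\neq 0$. By Lemma \ref{kodaira}(1), for some $m\geq 1$ there is a non-zero $t\in H^{0}(V,mL-(n+2)A)$. Since $V$ is integral, $t$ generates this line bundle at $\xi$. Hence $tu$ is a non-zero section of $\J(mL-2A)\subseteq\OO_{Z}(mL-2A)$.
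\end{proof}

\begin{proposition}\label{key}
Let $L$ be a nef line bundle on $X$. Then there are an integer $m\geq 1$ and a closed subscheme $Z$ of $X$ with $Z\subseteq\EE(L)$ such that, in the notation of Lemma \ref{blowup},
\[
H=\pi^{*}(mL-A)-F
\]
is ample on the blowup $Y$ of $Z$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Cut until no sections remain.}

Put $Z_{0}=X$. Given $Z_{i-1}$, choose if possible an integer $m_{i}\geq 1$ and a non-zero section in $H^{0}(Z_{i-1},m_{i}L-2A)$, and let $Z_{i}\subsetneq Z_{i-1}$ be its zero scheme. The ideals $\I_{i}\subseteq\OO_{X}$ of the $Z_{i}$ increase strictly, so the process stops at some $Z=Z_{r}$. We obtain a filtration $0=\I_{0}\subset\dots\subset\I_{r}=\I$ and, by the definition of a zero scheme, surjections
\begin{equation}\label{graded}
\OO_{X}(2A-m_{i}L)\twoheadrightarrow\I_{i}/\I_{i-1}.
\end{equation}
Since the process has stopped, Lemma \ref{section} shows that $L$ is big on no component of $Z$. Thus $Z\subseteq\EE(L)$. Let $m=\max\{1,m_{1},\dots,m_{r}\}$.

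\medskip\noindent
\textbf{Step 2: Show that $N=\pi^{*}(mL-2A)-F$ is nef.}

Let $C$ be an integral curve in a closed fibre of $Y\to S$, possibly contained in $F$, and let $g=\pi|_{C}$. The surjection $\pi^{*}\I\to\OO_{Y}(-F)$ restricts to a surjection $g^{*}\I\to\OO_{Y}(-F)|_{C}$. So there is a least $i$ for which the composite
\[
g^{*}\I_{i}\to g^{*}\I\to\OO_{Y}(-F)|_{C}
\]
is non-zero, and $i\geq 1$ as $\I_{0}=0$. By the minimality of $i$ and the right exactness of $g^{*}$, this composite factors through $g^{*}(\I_{i}/\I_{i-1})$. Using \eqref{graded} we get a non-zero map
\[
g^{*}\OO_{X}(2A-m_{i}L)\to\OO_{Y}(-F)|_{C}
\]
of line bundles on $C$. Comparing degrees gives $(\pi^{*}(m_{i}L-2A)-F)\cdot C\geq 0$. Since $L$ is nef and $m\geq m_{i}$, it follows that $N\cdot C\geq 0$.

\medskip\noindent
\textbf{Step 3: Deduce that $H=N+\pi^{*}A$ is ample.}

By Lemma \ref{blowup}(2), $N+c\pi^{*}A$ is ample for some $c\geq 1$. Then
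\[
cH=(c-1)N+(N+c\pi^{*}A)
\]
is ample by Theorem \ref{kleiman}.
\end{proof}

\begin{theorem}\label{main1}
If $L$ is a nef line bundle on $X$, then $\BS(L)=\EE(L)$.
\end{theorem}

\begin{proof}
Suppose that an integral closed subscheme $V$ is not contained in $\BS(L)$. Then for some $k,n\geq 1$ a section of $k(nL-A)$ has non-zero restriction to $V$, so $L$ is big on $V$ by Lemma \ref{kodaira}(2). Hence $\EE(L)\subseteq\BS(L)$.

Now take $m$, $Z$ and $H$ as in Proposition \ref{key}. For $k\gg 0$ the bundle $kH$ is globally generated, and Lemma \ref{blowup}(3) and the projection formula give
\[
H^{0}(Y,kH)=H^{0}\bigl(X,\I^{k}(k(mL-A))\bigr)\subseteq H^{0}(X,k(mL-A)).
\]
As $Y\setminus F\simeq X\setminus Z$, these sections have no common zero outside $Z$. Therefore
\begin{equation}\label{chain}
\EE(L)\subseteq\BS(L)\subseteq\SB(mL-A)\subseteq Z\subseteq\EE(L),
\end{equation}
and all of these sets are equal.
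\end{proof}

\begin{remark}
The centre $Z$ may contain components of $X$, and $Y$ may even be empty. As pointed out in \cite[\S 3]{Stigant}, sections of a pullback to such a blowup need not come from $X$. This does not affect the proof, which only descends sections vanishing to high order along $F$, where Lemma \ref{blowup}(3) applies.
\end{remark}

\section{Stable Base Loci}

By Theorem \ref{main1} the set $\EE(L)$ is closed for $L$ nef, and we give it the reduced structure. We compare $\SB(L)$ first with the stable base locus on a thickening of $\EE(L)$, and then remove the thickening. The first step is our only use of Fujita vanishing.

\begin{theorem}[{\cite[Theorem 1.5]{Keeler}}]\label{fujita}
Let $Y$ be projective over a Noetherian ring, $H$ an ample line bundle and $\mathcal{F}$ a coherent sheaf on $Y$. There is $k_{0}$ such that $H^{i}(Y,\mathcal{F}(kH+N))=0$ whenever $i>0$, $k\geq k_{0}$ and $N$ is a nef line bundle.
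\end{theorem}

The next lemma recovers \cite[Theorem 1.2]{Ushiro} over an affine base; see also \cite[Theorem 1.4]{Birkar}.

\begin{lemma}\label{thick}
If $L$ is a nef line bundle on $X$, there is a closed subscheme $W$ with $W_{red}=\EE(L)$ and $\SB(L)=\SB(L|_{W})$.
\end{lemma}

\begin{proof}
Keep the notation of Proposition \ref{key}. Fix $k\geq 1$ large enough for Lemma \ref{blowup}(3), and for Theorem \ref{fujita} with $\mathcal{F}=\OO_{Y}$. Let $W$ be defined by $\I^{k}$. By \eqref{chain} we have $W_{red}=\EE(L)$ and, as $A$ is ample, $\SB(L)\subseteq\SB(mL-A)\subseteq W$.

For $n\geq km$, the Leray spectral sequence gives an injection
\[
H^{1}(X,\I^{k}(nL))\hookrightarrow H^{1}(Y,n\pi^{*}L-kF).
\]
The target vanishes, because $n\pi^{*}L-kF=kH+\pi^{*}(kA+(n-km)L)$. So every section of $nL|_{W}$ extends to $X$, and $\SB(L|_{W})=\SB(L)\cap W=\SB(L)$.
\end{proof}

Over an excellent base the next result is \cite[Theorem 3.1]{Stigant}, which extends \cite[Theorem 1.10]{Witaszek}. We follow Witaszek in using high $p$-th powers as a substitute for Frobenius. We combine this with the classical fact that the obstruction to lifting sections across a square-zero thickening is a derivation.

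\begin{theorem}\label{reduced}
If $L$ is a line bundle on $X$ with $L|_{X_{\QQ}}$ semiample, then $\SB(L)=\SB(L|_{X_{red}})$.
\end{theorem}

\begin{proof}
Restriction of sections gives $\SB(L|_{X_{red}})\subseteq\SB(L)$. For the converse, filtering by powers of the nilradical, it is enough to show that $\SB(L)\subseteq\SB(L|_{X'})$ when $X'\subseteq X$ is defined by an ideal $\J$ with $\J^{2}=0$.

Let $x\notin\SB(L|_{X'})$. Base loci commute with localisation of $R$, so if $x$ has residue characteristic $0$ then $x\notin\SB(L)$ by hypothesis. Otherwise let $p$ be its residue characteristic and replace $R$ by $R\otimes\mathbb{Z}_{(p)}$. Replacing $L$ by a multiple, we may assume that $L|_{X_{\QQ}}$ is globally generated and that some $s\in H^{0}(X',L)$ does not vanish at $x$.

\medskip\noindent
\textbf{Step 1: Describe the obstruction.}

Consider the graded rings $G$, $G'$ and the graded $G'$-module $M$ given by
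\[
G=\bigoplus_{n\geq 0}H^{0}(X,nL),\quad
G'=\bigoplus_{n\geq 0}H^{0}(X',nL),\quad
M=\bigoplus_{n\geq 0}H^{1}(X',\J(nL)).
\]
The connecting maps give $\delta\colon G'\to M$, whose kernel is the image of $G$. If a section $u$ has lifts $u_{\alpha}$ on an affine cover of $X$, then $\delta u$ is the class of the cocycle $(u_{\alpha}-u_{\beta})$. The identity
\[
u_{\alpha}v_{\alpha}-u_{\beta}v_{\beta}=u_{\alpha}(v_{\alpha}-v_{\beta})+v_{\beta}(u_{\alpha}-u_{\beta})
\]
shows that $\delta$ is a derivation.

\medskip\noindent
\textbf{Step 2: Differentiate an integral equation.}

Generating sections of $L|_{X_{\QQ}}$ define a proper morphism $\phi\colon X_{\QQ}\to\mathbb{P}^{l}_{R_{\QQ}}$. The sheaf $\mathcal{F}=\phi_{*}\OO_{X'_{\QQ}}$ is coherent, so $G'_{\QQ}=\bigoplus_{n\geq 0}H^{0}(\mathbb{P}^{l}_{R_{\QQ}},\mathcal{F}(n))$ is a finite module over the homogeneous coordinate ring of $\mathbb{P}^{l}_{R_{\QQ}}$. That ring acts through $G_{\QQ}$, so $s$ is integral over $G_{\QQ}$. Taking the degree $d$ part of a monic equation of degree $d\geq 1$, we get
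\[
\sum_{j=0}^{d}c_{j}s^{d-j}=0\ \text{ in }G'_{\QQ},\qquad c_{0}=1,\quad c_{j}\in H^{0}(X,jL)_{\QQ}=H^{0}(X,jL)[1/p].
\]
Applying $\delta$, which kills the images of the $c_{j}$, gives
\begin{equation}\label{derivative}
\sum_{j=0}^{d-1}(d-j)c_{j}s^{d-j-1}\,\delta s=0\ \text{ in }M_{\QQ}.
\end{equation}

\medskip\noindent
\textbf{Step 3: Correct a power of $s$.}

Let $q=p^{e}>d$ and put
\[
\lambda_{j}=\frac{q(d-j)}{d(q-j)}\qquad(0\leq j<d),
\]
so that $\lambda_{0}=1$. For $1\leq j<d$, the integers $q-j$ and $j$ have the same $p$-adic valuation, so the valuation of $\lambda_{j}$ tends to infinity with $e$. For large $e$ we can therefore choose $b_{j}\in H^{0}(X,jL)$ with $pb_{j}=\lambda_{j}c_{j}$ in $G_{\QQ}$, for $1\leq j<d$. Set
\[
t=s^{q}+p\sum_{j=1}^{d-1}b_{j}s^{q-j}\in H^{0}(X',qL).
\]
Since $p$ vanishes at $x$ and $s$ does not, $t$ does not vanish at $x$. By \eqref{derivative}, in $M_{\QQ}$ we have
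\[
\delta t=\sum_{j=0}^{d-1}(q-j)\lambda_{j}c_{j}s^{q-j-1}\,\delta s
=\frac{q}{d}\,s^{q-d}\sum_{j=0}^{d-1}(d-j)c_{j}s^{d-j-1}\,\delta s=0.
\]
So $n\,\delta t=0$ in $M$ for some $n\geq 1$, and then $\delta(t^{n})=nt^{n-1}\delta t=0$. Thus $t^{n}$ lifts to $X$, and $x\notin\SB(L)$.
\end{proof}

\begin{corollary}\label{main2}
If $L$ is a nef line bundle on $X$ with $L|_{X_{\QQ}}$ semiample, then $\SB(L)=\SB(L|_{\EE(L)})$.
\end{corollary}

\begin{proof}
Take $W$ as in Lemma \ref{thick}. Then $L|_{W_{\QQ}}$ is semiample, so Theorem \ref{reduced} applied to $W$ gives $\SB(L)=\SB(L|_{W})=\SB(L|_{\EE(L)})$.
\end{proof}

\end{document}
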